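\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Central translations and logarithmic fluctuations for first passage percolation on Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study first passage percolation on Cayley graphs with positive i.i.d.\ weights of finite variance. We exhibit a finitely presented group and a solvable group such that, on each of their Cayley graphs, the passage time between any two vertices at distance $n$ has variance $O(\ln^2 n)$. Logarithmic fluctuations had been obtained by Benjamini and Maillard \cite{BM} for special pairs of vertices in products with a tree. Our proof rests on a Poincar\'e inequality for commuting translations of the environment. It also gives Cayley graphs whose variance oscillates between $O(\ln^2 n)$ and $n^{1-o(1)}$, and Cayley graphs of subexponential growth on which passage times to spheres have variance $O(n^{\varepsilon})$. These examples respond to two questions of Benjamini and Zeitouni \cite{BZ}.
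\end{abstract}

\section{Introduction and main result}

Let $G$ be an infinite group with a finite symmetric generating set $S$. Its Cayley graph has vertex set $G$ and edges $\{g,gs\}$, for $g\in G$ and $s\in S$. We write $d$ for the graph distance, $|g|=d(1,g)$ for the length of $g$, and $\Delta$ for an upper bound on the degree. Give the edges independent weights $\tau_e$, all distributed as a random variable $\tau\geq0$. The passage time $T(x,y)$ is the infimum of the total weights of the paths from $x$ to $y$. Unless stated otherwise, we assume that
\begin{equation}\label{H}
\E[\tau^2]<\infty \qquad\text{and}\qquad \Prob(\tau=0)<1/\Delta .
\end{equation}
We are interested in the size of the fluctuations of $T$, which we measure by
\[
V(n)=\max\{\Var T(x,y):\ d(x,y)\leq n\}.
\]

An argument of Kesten \cite{Ke} gives $V(n)=O(n)$, which is the right order on $\Z$ and on regular trees. On $\Z^d$ with $d\geq2$, Benjamini, Kalai and Schramm \cite{BKS} proved for two-valued weights that
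\begin{equation}\label{bks}
V(n)=O(n/\ln n);
\end{equation}
see Damron, Hanson and Sosoe \cite{DHS} for more general laws. Benjamini and Tessera \cite{BT} extended (\ref{bks}) to groups whose centre has at least $cn^{\delta}$ elements of length at most $n$, for some $\delta>1$. The order predicted for $\Z^2$ is $n^{2/3}$. The bound (\ref{bks}) has recently been improved for rotationally invariant models \cite{BSS}, but we know of no infinite Cayley graph for which a better bound, valid for all pairs of vertices, appears in the literature.

Benjamini and Zeitouni \cite[Question 5]{BZ} asked which point-to-point variances can be achieved on Cayley graphs. They also asked whether there are behaviours other than the orders $n$, $n^{2/3}$ and $1$. Benjamini and Maillard \cite{BM} then found the first example of small fluctuations. On the product of a regular tree with a graph containing a ray $0,1,2,\dots$, the passage time between $(v,0)$ and $(v,n)$ fluctuates by $O(\ln n)$. They pointed out that their proof does not cover arbitrary pairs of vertices, even in a product of two trees.

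Our main result shows that fluctuations can be at most logarithmic for all pairs of vertices.

\begin{theorem}\label{teo1}
There are an infinite finitely presented group and an infinite finitely generated solvable group with the following property. For every finite generating set and every weight distribution satisfying (\ref{H}), there is a constant $C$ such that
\[
V(n)\leq C\ln^2 n \qquad\text{for all } n\geq2 .
\]
For the first group, one can take
\begin{equation}\label{fp}
\big\langle\, a,b,c,s,z \ \big|\ bab^{-1}=a^2,\ \ cbc^{-1}=b^2,\ \ sas^{-1}=az,\ \ z \text{ commutes with } a,b,c,s \,\big\rangle .
\end{equation}
The same property holds for the direct product of either group with any finitely generated group.
\end{theorem}

Since solvable groups are amenable, small fluctuations do not require the expansion that a tree provides. When the weights are bounded away from $0$ and $\infty$, we also get exponential tails on the scale $\ln n$ (Corollary \ref{cor}). Theorem \ref{teo1} is only an upper bound. We do not know the exact order of $V$ for these groups, nor whether $V$ can be bounded on a Cayley graph with continuous weights. However, Theorem \ref{teo3} below gives uncountably many behaviours of $V$ that provably differ from the three listed in \cite{BZ}.

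The proof in \cite{BM} adapts an argument of Dekking and Host \cite{DH}. Two disjoint branches of the tree carry independent passage times, and these must be close to each other because a short detour leads from one branch to the other. This requires the two endpoints to have the same coordinate in the tree. The proofs in \cite{BKS,BT} work for all pairs. They average $T(zx,zy)$ over short central elements $z$, and then apply an inequality of Talagrand, which gains a logarithmic factor.

We use the same central translates as in \cite{BKS,BT}, but in the manner of Dekking and Host. If $z$ is central, then $T(zx,zy)$ is a copy of $T(x,y)$ that differs from it by $O(|z|)$. It is therefore enough to find one short central $z$ for which the correlation of the two copies is bounded away from $1$. We find it by counting. Up to a bounded error, $T(x,y)$ is a function of the weights in a ball of radius $O(n)$, and such a function is independent of all but $e^{O(n)}$ of its translates. If it were almost invariant under each of $M$ commuting translations whose $2^M$ products are distinct, then $M$ would have to be $O(n)$. In the groups of Theorem \ref{teo1}, central elements of length $O(\ln n)$ are already too numerous for this.

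Section \ref{sec2} proves a variance bound for any group in terms of its centre, and Section \ref{sec3} deduces Theorem \ref{teo1} from it. Section \ref{sec4} constructs the Cayley graphs with oscillating variance. Section \ref{sec5} applies the method to passage times to spheres in groups of subexponential growth.

\section{Passage times in groups with a large centre}\label{sec2}

We call a family $z_1,\dots,z_M$ of pairwise commuting elements of $G$ \emph{dissociated} if the $2^M$ products
\[
z^{\epsilon}=z_1^{\epsilon_1}\cdots z_M^{\epsilon_M},\qquad \epsilon\in\{0,1\}^M,
\]
are distinct. The goal of this section is the following bound.

\begin{theorem}\label{teo2}
Assume (\ref{H}). There are constants $\kappa$ and $C$, depending only on $\Delta$ and on the law of $\tau$, such that the following holds for all integers $n,r\geq1$. If the centre of $G$ contains a dissociated family of at least $\kappa n$ elements, each of length at most $r$, then
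\[
V(n)\leq Cr^2 .
\]
\end{theorem}

The proof has two steps. We first treat functions of the weights in a ball, and then approximate the passage time by such a function.

\subsection{A Poincar\'e inequality for local functions}

Let $B(x,R)$ be the ball of radius $R$ around $x$ for the distance $d$. Let $\mathcal F(x,R)$ be the $\sigma$-field generated by the weights of the edges with both endpoints in $B(x,R)$. The group permutes the edges by left multiplication. For a function $F$ of the weights and $g\in G$, we set
\[
U_gF\big((\tau_e)_e\big)=F\big((\tau_{ge})_e\big).
\]
Each $U_g$ is a unitary operator on $L^2(\Prob)$, whose norm we denote by $\|\cdot\|$. We have $U_gU_h=U_{gh}$ and $U_gT(x,y)=T(gx,gy)$. If $F$ is $\mathcal F(x,R)$-measurable, then $U_gF$ is $\mathcal F(gx,R)$-measurable.

\begin{proposition}\label{pro}
Let $R\geq1$ be an integer and let $F\in L^2(\Prob)$ be $\mathcal F(x,R)$-measurable. Let $z_1,\dots,z_M$ be a dissociated family, not necessarily central, with $M\geq14R\ln(\Delta+1)$. Then
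\[
\Var F\leq\frac3M\sum_{i=1}^M\|F-U_{z_i}F\|^2 .
\]
\end{proposition}

This holds for every weight distribution. The proof is a Riesz product argument, of the kind classically used for dissociated sets in harmonic analysis; compare with Chang's lemma \cite{Ch}.

\begin{proof}
We may suppose that $\E F=0$ and $\|F\|=1$. Consider the operator
\[
Q=\prod_{i=1}^M\Big(\frac34\,\mathrm{Id}+\frac14\,U_{z_i}\Big)=\sum_{\epsilon\in\{0,1\}^M}w(\epsilon)\,U_{z^\epsilon}.
\]
The coefficients $w(\epsilon)$ are positive, sum to $1$, and are at most $(3/4)^M$. We bound $\|QF\|^2$ from both sides.

The variables $U_{z^\epsilon}F$ and $U_{z^{\epsilon'}}F$ are centred and have norm $1$. They are independent unless $d(z^\epsilon x,z^{\epsilon'}x)\leq2R$. The vertices $z^{\epsilon'}x$ are distinct, and a ball of radius $2R$ has at most $(\Delta+1)^{2R}$ vertices. Hence, for each $\epsilon$, at most $(\Delta+1)^{2R}$ values of $\epsilon'$ contribute to the sum below, and
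\begin{equation}\label{upper}
\|QF\|^2=\sum_{\epsilon,\epsilon'}w(\epsilon)w(\epsilon')\,\E\big[U_{z^\epsilon}F\cdot U_{z^{\epsilon'}}F\big]\leq(\Delta+1)^{2R}\Big(\frac34\Big)^M\leq e^{-M/8}.
\end{equation}
The last step uses $2R\ln(\Delta+1)\leq M/7$ and $\ln(4/3)-1/7>1/8$.

The unitary operators $U_{z_i}$ commute. By the spectral theorem, there is a probability measure $\mu$ on the torus $\{\zeta\in\mathbb C^M:|\zeta_1|=\dots=|\zeta_M|=1\}$ such that
\[
\|P(U_{z_1},\dots,U_{z_M})F\|^2=\int|P(\zeta)|^2\,\mu({\rm d}\zeta)
\]
for every polynomial $P$. Since $1-t\geq e^{-2t}$ for $0\leq t\leq3/4$, we have on this torus
\[
\Big|\frac34+\frac14\zeta_i\Big|^2=1-\frac3{16}|1-\zeta_i|^2\geq\exp\Big(-\frac38|1-\zeta_i|^2\Big).
\]
Taking the product over $i$ and applying Jensen's inequality, we get
\begin{equation}\label{lower}
\|QF\|^2\geq\exp\Big(-\frac38\sum_{i=1}^M\int|1-\zeta_i|^2\,\mu({\rm d}\zeta)\Big)=\exp\Big(-\frac38\sum_{i=1}^M\|F-U_{z_i}F\|^2\Big).
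\end{equation}
Together, (\ref{upper}) and (\ref{lower}) give $\sum_i\|F-U_{z_i}F\|^2\geq M/3$.
\end{proof}

\subsection{Localization of the passage time}

A geodesic from $x$ to $y$ is a self-avoiding path of weight $T(x,y)$. When there is one, we let $\gamma$ be the first geodesic in a fixed enumeration of the paths, and $|\gamma|$ its number of edges. The next lemma uses standard arguments, which go back to Kesten \cite{Ke}.

\begin{lemma}\label{loc}
Assume (\ref{H}). There are an integer $L\geq1$ and a constant $C_0$, depending only on $\Delta$ and on the law of $\tau$, such that whenever $1\leq d(x,y)\leq n$:
\begin{itemize}
\item[i)] a geodesic from $x$ to $y$ exists almost surely, and $\E\big[|\gamma|\,\mathbf 1_{\{|\gamma|>Ln\}}\big]\leq C_0$;
\item[ii)] $\big\|T(x,y)-\E[T(x,y)\mid\mathcal F(x,Ln)]\big\|^2\leq C_0\,\E[\tau^2]$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $T=T(x,y)$ and $\bar\tau=\E\tau>0$. By (\ref{H}), we can choose $\lambda>0$ large, and then $\delta>0$ small, so that
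\[
q:=\Delta\, e^{\lambda\delta}\,\E[e^{-\lambda\tau}]<1 .
\]
Let $A_m$ be the event that some self-avoiding path with $m$ edges starting from $x$ has weight at most $\delta m$. A union bound and Markov's inequality give $\Prob(A_m)\leq q^m$. Almost surely only finitely many $A_m$ occur. In that case only finitely many self-avoiding paths from $x$ have weight at most $T+1$, so a geodesic exists.

Let $Y$ be the weight of a fixed path with $d(x,y)$ edges from $x$ to $y$. Then $T\leq Y$, $\E Y\leq\bar\tau n$ and $\Var Y\leq n\Var\tau$. If $|\gamma|=m$, then either $A_m$ occurs or $Y>\delta m$. With $L=\lceil2\bar\tau/\delta\rceil$, it follows that
\[
\E\big[|\gamma|\,\mathbf 1_{\{|\gamma|>Ln\}}\big]\leq\sum_{m\geq1}mq^m+\delta^{-1}\,\E\big[Y\mathbf 1_{\{Y>2\bar\tau n\}}\big].
\]
On the event $\{Y>2\bar\tau n\}$ we have $Y-\E Y\geq Y/2\geq\bar\tau n$, and so $Y\leq2(Y-\E Y)^2/(\bar\tau n)$. The last expectation is therefore at most $2\Var(\tau)/\bar\tau$. This proves i).

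Let $\Lambda$ be the set of edges with both endpoints in $B(x,Ln)$. Let $T^{(e)}$ be the passage time after $\tau_e$ is replaced by an independent copy $\tau'_e$. We apply the Efron--Stein inequality conditionally on the weights in $\Lambda$; see \cite[Theorem 3.1]{BLM}, which extends to countably many variables by martingale convergence. It gives
\[
\big\|T-\E[T\mid\mathcal F(x,Ln)]\big\|^2\leq\sum_{e\notin\Lambda}\E\big[(T^{(e)}-T)_+^2\big].
\]
Using the path $\gamma$ in the new environment shows that $(T^{(e)}-T)_+\leq\tau'_e\mathbf 1_{\{e\in\gamma\}}$. So the sum is at most $\E[\tau^2]$ times the expected number of edges of $\gamma$ outside $\Lambda$. There are no such edges when $|\gamma|\leq Ln$, and ii) follows from i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
Take $\kappa=14L\ln(\Delta+1)$, and let $z_1,\dots,z_M$ be the given central family. Let $1\leq d(x,y)\leq n$, and set
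\[
T=T(x,y),\qquad F=\E[T\mid\mathcal F(x,Ln)],\qquad \eta=\|T-F\| .
\]
By the triangle inequality for passage times,
\begin{equation}\label{lip}
|T-U_{z_i}T|=|T(x,y)-T(z_ix,z_iy)|\leq T(x,z_ix)+T(y,z_iy).
\end{equation}
As $z_i$ is central, $d(v,z_iv)=|v^{-1}z_iv|=|z_i|\leq r$ for every vertex $v$. Each term on the right of (\ref{lip}) is thus bounded by a sum of at most $r$ weights. Therefore
\[
\|F-U_{z_i}F\|\leq\|T-U_{z_i}T\|+2\eta\leq2r\|\tau\|+2\eta .
\]
Proposition \ref{pro} applies with $R=Ln$, and yields
\[
\Var T=\Var F+\eta^2\leq12\,(r\|\tau\|+\eta)^2+\eta^2 .
\]
We conclude because $\eta^2\leq C_0\E[\tau^2]$ by Lemma \ref{loc}, and $r\geq1$.
\end{proof}

For bounded weights, the usual iteration of a Poincar\'e inequality gives exponential tails.

\begin{corollary}\label{cor}
Suppose that $0<\alpha\leq\tau\leq\beta<\infty$, and that the centre of $G$ contains a dissociated family of at least $14\lceil\beta/\alpha\rceil\,n\ln(\Delta+1)$ elements of length at most $r$. If $1\leq d(x,y)\leq n$ and $m$ is a median of $T(x,y)$, then for every integer $k\geq0$,
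\[
\Prob\big(|T(x,y)-m|>10\beta rk\big)\leq2^{-k}.
\]
\end{corollary}

\begin{proof}
Geodesics have at most $\beta n/\alpha$ edges, so $T=T(x,y)$ is $\mathcal F(x,\lceil\beta/\alpha\rceil n)$-measurable. By (\ref{lip}), $|T-U_{z_i}T|\leq h:=2\beta r$. For $t\geq m$, let $F=\min\{(T-t)_+,5h\}$. Since $\Prob(F=0)\geq1/2$, we have
\[
\Var F\geq\tfrac12(5h)^2\,\Prob(T>t+5h).
\]
On the other hand, $\|F-U_{z_i}F\|^2\leq2h^2\,\Prob(T>t)$. Proposition \ref{pro} now gives $\Prob(T>t+5h)\leq\frac{12}{25}\Prob(T>t)$. Iterating from $t=m$, we obtain $\Prob(T>m+5hk)\leq2^{-k-1}$. The same argument applies to $-T$.
\end{proof}

\section{Proof of Theorem \ref{teo1}}\label{sec3}

Consider the following property of a finitely generated group.
\begin{itemize}
\item[$(*)$] There is a constant $C_1$ such that, for every $M\geq2$, the centre contains a dissociated family of $M$ elements of length at most $C_1\ln M$.
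\end{itemize}
Changing the generating set changes lengths by at most a constant factor, so $(*)$ does not depend on the generating set. It also passes from $G$ to $G\times G'$ for every finitely generated $G'$. Under $(*)$, Theorem \ref{teo2} gives $V(n)\leq C\ln^2n$ for all $n\geq2$. Theorem \ref{teo1} therefore follows from the two lemmas below.

Recall that if $\phi:H_1\to H_2$ is an isomorphism between two subgroups of a group $H$, then $H$ embeds in the HNN extension $\langle H,t\mid tht^{-1}=\phi(h),\ h\in H_1\rangle$; see \cite[Chapter IV]{LS}. The first lemma transfers the classical doubly exponential distortion of an iterated Baumslag--Solitar group to a central element.

\begin{lemma}
The group (\ref{fp}) has property $(*)$.
\end{lemma}

\begin{proof}
We first check that $z$ has infinite order. In $\langle a,b\mid bab^{-1}=a^2\rangle$ both generators have infinite order, as the action on $\mathbb R$ by $a(t)=t+1$ and $b(t)=2t$ shows. The group
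\[
H=\langle a,b,c\mid bab^{-1}=a^2,\ cbc^{-1}=b^2\rangle
\]
is an HNN extension of this one, so $a$ has infinite order in $H$. In $H\times\Z$, with $z$ generating the second factor, the subgroup $\langle a,z\rangle$ is isomorphic to $\Z^2$. The group (\ref{fp}) is the HNN extension of $H\times\Z$ for the automorphism $a\mapsto az$, $z\mapsto z$ of that subgroup. Hence $z$ has infinite order in (\ref{fp}). By uniqueness of binary expansions, the central elements $z^{2^j}$, $1\leq j\leq M$, form a dissociated family.

We now bound their lengths in the generators of (\ref{fp}) and their inverses. From $b^{2j}=cb^jc^{-1}$ and $b^{2j+1}=cb^jc^{-1}b$, induction gives $|b^j|\leq1+3\log_2j$. Moreover,
\[
a^{2^j}=b^jab^{-j}\qquad\text{and}\qquad z^{2^j}=a^{-2^j}\,s\,a^{2^j}s^{-1}.
\]
It follows that $|z^{2^j}|\leq8+12\log_2j$.
\end{proof}

The solvable example is a variant of a construction of Hall \cite{Ha}. Let $A$ be a finitely generated group, and let $\mathbb F_2[A]$ be its group algebra over the field with two elements. Define
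\[
H(A)=\left\{\begin{pmatrix}1&f&h\\0&u&g\\0&0&1\end{pmatrix}:\ u\in A,\ \ f,g,h\in\mathbb F_2[A]\right\}.
\]
For $i<j$, let $e_{ij}(f)$ be the identity matrix with $f$ placed in position $(i,j)$. For $u\in A$, let $\hat u=\operatorname{diag}(1,u,1)$ and $c_u=e_{13}(u)$.

\begin{lemma}\label{hall}
The group $H(A)$ is finitely generated, and it is solvable when $A$ is. The elements $c_u$ are central and form a basis of an elementary abelian $2$-group. For a suitable generating set, $|c_u|\leq4|u|+4$, where $|u|$ is the length of $u$ in $A$. In particular, $H(A)$ has property $(*)$ when $A$ has exponential growth.
\end{lemma}

\begin{proof}
Matrix multiplication gives
\[
\hat u^{-1}e_{12}(1)\,\hat u=e_{12}(u),\qquad \hat u\,e_{23}(1)\,\hat u^{-1}=e_{23}(u),\qquad [e_{12}(u),e_{23}(1)]=c_u .
\]
So $H(A)$ is generated by $e_{12}(1)$, $e_{23}(1)$ and the matrices $\hat u$ with $u$ a generator of $A$. For these generators, $|c_u|\leq2(2|u|+1)+2$. Multiplying a matrix by $e_{13}(h)$, on either side, adds $h$ to its upper right entry. Hence the matrices $e_{13}(h)$ form a central subgroup, isomorphic to the additive group $\mathbb F_2[A]$, with basis $(c_u)_{u\in A}$. The matrices with $u=1$ form a nilpotent normal subgroup with quotient $A$, which proves the claim about solvability. Finally, any $M$ distinct elements $c_u$ are dissociated, and a group of exponential growth has $M$ elements of length $O(\ln M)$.
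\end{proof}

Taking for $A$ a solvable group of exponential growth, such as the lamplighter group $(\Z/2\Z)\wr\Z$, completes the proof of Theorem \ref{teo1}. We note that for $A=\Z^d$, Lemma \ref{hall} and Theorem \ref{teo2} give $V(n)=O(n^{2/d})$ on every Cayley graph of the linear group $H(\Z^d)$.

\section{Cayley graphs with oscillating variance}\label{sec4}

The constants in Theorem \ref{teo2} do not depend on the group. We can therefore decide separately, at each of a sequence of scales, whether to provide the central elements that it requires.

\begin{theorem}\label{teo3}
Suppose that $\tau$ is positive, not constant, and has finite variance. There are a constant $C$ and integers $n_1<n_2<\cdots$ such that, for every set $I$ of positive integers, some Cayley graph satisfies
\[
V(n_k)\leq C\ln^2n_k\quad\text{for all }k\in I,\qquad\quad V(n_k)\geq\frac{n_k}{\ln n_k}\quad\text{for all }k\notin I .
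\]
\end{theorem}

Two sets $I$ with infinite symmetric difference give functions $V$ that are not comparable up to constant factors. When $I$ and its complement are both infinite, $\ln V(n)/\ln n$ has no limit. Thus the question in \cite{BZ} of whether other behaviours are possible has a positive answer.

\begin{proof}
Fix a finitely generated group $A$ of exponential growth, and let $\mathcal Z$ be the subgroup of $H(A)$ generated by the $c_u$. Consider the HNN extension
\[
\widehat G=\langle H(A),t\mid tzt^{-1}=z,\ z\in\mathcal Z\rangle .
\]
It contains $H(A)$, the subgroup $\mathcal Z$ is central in it, and $\widehat G/\mathcal Z$ is the free product $(H(A)/\mathcal Z)*\langle t\rangle$. For $D\subset A$, let $G_D$ be the quotient of $\widehat G$ by the subgroup generated by $\{c_u:u\notin D\}$. We equip all these groups with the generators of Lemma \ref{hall} together with $t^{\pm1}$. Their Cayley graphs then have a common degree bound $\Delta$.

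We make three preparations. First, balls in $\widehat G$ are finite. So for every $R$ there is a finite set $J(R)\subset A$ such that each element of $\mathcal Z$ of length at most $R$ in $\widehat G$ is a product of elements $c_u$ with $u\in J(R)$.

Second, let $d(x,y)=n\leq R$, and let $T^R(x,y)$ be the least weight of a path from $x$ to $y$ inside $B(x,R)$. With the notation of the proof of Lemma \ref{loc},
\[
0\leq T^R(x,y)-T(x,y)\leq Y\mathbf 1_{\{|\gamma|>R\}},\qquad\Prob(|\gamma|>R)\leq\frac{Ln+C_0}R .
\]
The law of $Y$ depends only on $n$, and $\E[Y^2]<\infty$. Hence there is $R(n)\geq n$ such that, on every Cayley graph of degree at most $\Delta$,
\begin{equation}\label{restrict}
\|T^{R(n)}(x,y)-T(x,y)\|\leq1\qquad\text{whenever }d(x,y)=n .
\end{equation}

Third, since $\tau$ is not constant, we can fix $0<\alpha<\beta$ and $p>0$ with $\Prob(\tau\leq\alpha)\geq p$ and $\Prob(\tau\geq\beta)\geq p$.

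We now define integers $n_k$ and disjoint finite sets $D_k\subset A$ by induction, starting from $n_0=2$. At step $k\geq1$, put
\[
m_k=\sum_{1\leq j<k}|D_j|,\qquad J_k=\bigcup_{1\leq j<k}\big(D_j\cup J(2R(n_j))\big).
\]
Choose $n_k>n_{k-1}$ so large that
\begin{equation}\label{choice}
n_k\geq|J_k|\qquad\text{and}\qquad\tfrac12(\beta-\alpha)^2\,p^{2^{m_k}}\geq\frac4{\ln n_k}.
\end{equation}
By exponential growth, $A$ has at least $(\kappa+2)n_k$ elements of length at most $C_2\ln n_k$, where $C_2$ does not depend on $k$. Let $D_k$ consist of $\lceil\kappa n_k\rceil$ of these elements that lie outside $J_k$.

Given $I$, set $D=\bigcup_{k\in I}D_k$ and consider the Cayley graph of $G_D$. If $k\in I$, the elements $c_u$ with $u\in D_k$ are central and dissociated in $G_D$, and their lengths are at most $4C_2\ln n_k+4$. Theorem \ref{teo2} gives the upper bound.

Suppose next that $k\notin I$, and write $n=n_k$ and $R=R(n_k)$. Counting the exponent sum of $t$ shows that $d(1,t^n)=n$. In the Cayley graph of the free product $\widehat G/\mathcal Z$, each edge $\{t^{j-1},t^j\}$ with $1\leq j\leq n$ separates $1$ from $t^n$. The edges of $G_D$ that project to it are the edges $\{t^{j-1}z,t^jz\}$ with $z$ in the image of $\mathcal Z$. Let $E_j$ be the set of those that lie inside $B(1,R)$. The sets $E_j$ are disjoint, and every path from $1$ to $t^n$ inside $B(1,R)$ uses an edge of each of them.

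For an edge of $E_j$ we have $|z|\leq R+n\leq2R$. A shortest word for $z$ represents an element of $\mathcal Z$ of length at most $2R$ in $\widehat G$. So $z$ is a product of elements $c_u$ with $u\in D\cap J(2R)$. Now $k\notin I$, and the sets $D_l$ with $l>k$ avoid $J(2R)$. Therefore $|D\cap J(2R)|\leq m_k$, and $|E_j|\leq2^{m_k}$.

We finish with an orthogonality argument in the spirit of Newman and Piza \cite{NP}. Let $\Phi_j$ be the conditional expectation of $T^R(1,t^n)$ given the weights in $E_j$. It is a nondecreasing function of these weights. Since every admissible path meets $E_j$,
\[
\Phi_j(\beta,\dots,\beta)-\Phi_j(\alpha,\dots,\alpha)\geq\beta-\alpha .
\]
The event that all weights in $E_j$ are at most $\alpha$ has probability at least $p^{2^{m_k}}$, and so does the event that they are all at least $\beta$. Hence $\Var\Phi_j\geq\frac12(\beta-\alpha)^2p^{2^{m_k}}$. The variables $\Phi_j-\E\Phi_j$ are the projections of the centred passage time on mutually orthogonal subspaces. By Bessel's inequality and (\ref{choice}),
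\[
\Var T^R(1,t^n)\geq\sum_{j=1}^n\Var\Phi_j\geq\frac{4n}{\ln n}.
\]
By (\ref{restrict}), the standard deviation of $T(1,t^n)$ is at least $2\sqrt{n/\ln n}-1\geq\sqrt{n/\ln n}$.
\end{proof}

\section{Passage times to spheres in subexponential growth}\label{sec5}

Our last application concerns the passage time to a sphere,
\[
T_n(x)=\min\{T(x,y):\ d(x,y)=n\}.
\]
Benjamini and Zeitouni \cite{BZ} proved that $T_n-\E T_n$ is tight for a class of graphs of exponential growth. In their Question 3, they asked for a Cayley graph of subexponential growth with tightness, or at least with smaller variance than on $\Z^2$. We obtain variances below any given power of $n$, and in particular below the order $n^{2/3}$ predicted for $\Z^2$. We do not obtain tightness.

\begin{theorem}\label{teo4}
For every $\varepsilon>0$, there is an infinite Cayley graph of subexponential growth and a constant $C$ such that, for every weight distribution with $\E[\tau^2]<\infty$,
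\[
\Var T_n(1)\leq C\,\E[\tau^2]\,n^{\varepsilon}\qquad\text{for all }n\geq1 .
\]
\end{theorem}

Here the translations need not be central, because the target moves along with the starting point. Following \cite{BZ}, we say that a Cayley graph has \emph{no dead ends} if every vertex $g$ has a neighbour of length $|g|+1$.

\begin{proposition}\label{sphere}
Suppose that the Cayley graph has no dead ends, and that $G$ contains a dissociated family of at least $14n\ln(\Delta+1)$ elements of length at most $r$, where $n,r\geq1$ are integers. Then
\[
\Var T_n(1)\leq24\,r^2\,\E[\tau^2].
\]
\end{proposition}

\begin{proof}
We may assume that $\E[\tau^2]<\infty$. Stopping a path when it first reaches the sphere shows that $T_n(x)$ is $\mathcal F(x,n)$-measurable. Also $U_gT_n(1)=T_n(g)$.

Let $d(x,x')\leq r$. A vertex at distance $n+r$ from $x'$ is at distance at least $n$ from $x$, so
\[
T_n(x)\leq T(x,x')+T_{n+r}(x').
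\]
Choose, in an $\mathcal F(x',n)$-measurable way, a path inside $B(x',n)$ that realizes $T_n(x')$. As there are no dead ends, we can extend it by $r$ edges, each leading farther from $x'$, according to a fixed rule. These edges do not lie inside $B(x',n)$. Conditionally on $\mathcal F(x',n)$, their weights are therefore independent copies of $\tau$, and $\|T_{n+r}(x')-T_n(x')\|\leq r\|\tau\|$. It follows that
\[
\|(T_n(x)-T_n(x'))_+\|\leq2r\|\tau\| .
\]
Exchanging $x$ and $x'$ gives $\|T_n(x)-T_n(x')\|^2\leq8r^2\E[\tau^2]$. We conclude by Proposition \ref{pro} with $R=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo4}]
Let $\mathfrak G$ be the first Grigorchuk group. Let $X$ be the orbit of the ray $o=111\cdots$ in the boundary of the binary tree; it is infinite. Define the iterated permutational wreath products
\[
W_0=\Z/2\Z,\qquad W_{j+1}=\Big(\bigoplus_XW_j\Big)\rtimes\mathfrak G ,
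\]
where $\mathfrak G$ acts by permuting the coordinates. The group $W_{j+1}$ is generated by the generators of $\mathfrak G$ together with those of the copy of $W_j$ at $o$. Bartholdi and Erschler \cite{BE} proved that every $W_j$ has subexponential growth.

We claim that, for every integer $\rho\geq1$, the group $W_j$ contains a dissociated family of $\rho^j$ elements of length at most $2j\rho+1$. This is clear for $j=0$. Suppose that it holds for $j$. The Schreier graph of $X$ is infinite and connected, so there are $\rho$ elements of $\mathfrak G$ of length at most $\rho$ that send $o$ to distinct points. Conjugating the family in the copy of $W_j$ at $o$ by these elements gives $\rho$ families in distinct coordinates. Their union is dissociated, and the lengths have increased by at most $2\rho$. This proves the claim.

Now fix $j\geq2/\varepsilon$ and take $G=W_j\times\Z$, generated by the generators of the two factors. This group has subexponential growth. Its Cayley graph has no dead ends, because $|(w,m)|=|w|+|m|$. Apply Proposition \ref{sphere} to the family of the claim with $\rho=\lceil(14n\ln(\Delta+1))^{1/j}\rceil$. We get
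\[
\Var T_n(1)\leq24\,(2j\rho+1)^2\,\E[\tau^2]\leq C\,\E[\tau^2]\,n^{2/j},
\]
where $C$ depends only on $j$.
\end{proof}

\end{document}
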